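\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
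\newcommand{\per}{\mathsf{P}}
\newcommand{\cexp}{\mathsf{E}}
\newcommand{\diff}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Optimal forms of cancellative sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the cancellative sparse bounds of Conde-Alonso, Lorist and Rey. For Haar shifts of complexity $(t,s)$ we replace their exponential constant by the optimal $\sqrt{1+s}$ and find the admissible percentiles up to a dimensional factor, which answers a question of theirs. For Calder\'on--Zygmund operators we require only Dini regularity in one variable and H\"ormander's condition in the other, allow every percentile, and identify the optimal modulus of continuity for the test functions. We also obtain weighted Hardy space estimates that are linear in $[w]_{A_\infty}$, and sharp, for all $0<p<\infty$.
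\end{abstract}

\maketitle

\section*{Introduction}

Sparse domination reduces questions about singular operators to questions about local averages. A family $\Ss$ of cubes in $\R^d$ is called $\eta$-sparse if it admits pairwise disjoint sets $E_Q\subseteq Q$ with $|E_Q|\geq\eta|Q|$. Following Lerner's proof \cite{Le13} of the $A_2$ theorem \cite{Hy12}, it was shown in \cite{CR16,LN19,La17,Le16} that Calder\'on--Zygmund operators and Haar shifts satisfy
\begin{equation}\label{eq:size}\tag{Size}
|Tf|\lesssim\sum_{Q\in\Ss}\avg{|f|}_Q\ind_Q,\qquad \avg{f}_Q:=\frac1{|Q|}\int_Qf,
\end{equation}
for a sparse family depending on $f$. The right-hand side does not distinguish $f$ from $|f|$, so it says nothing about Hardy spaces. Conde-Alonso, Lorist and Rey \cite{CLR26} overcame this by replacing the averages with percentiles
$$
\per_Q^r(F):=\inf\big\{\lambda\geq0:|\{x\in Q:F(x)>\lambda\}|\leq r|Q|\big\},\qquad 0<r<1,
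$$
of a localized maximal function $F$ in which absolute values are taken only after integration. Sparse sums of percentiles are bounded on $L^p$ for every $p>0$, so such a bound implies $H^p\to L^p$ estimates. The bound becomes stronger as $r$ increases and as $F$ decreases. In this paper we look for the best form of their estimates for Haar shifts and for Calder\'on--Zygmund operators.

We begin with the dyadic setting. Let $\D$ be the standard dyadic grid, $\D(Q)$ the family of dyadic subcubes of $Q$, and $\D_n(Q)$ those of side length $2^{-n}\ell(Q)$. Set
$$
a_n(R):=2^{-dn}\sum_{I\in\D_n(R)}|\avg{f}_I|,\qquad \Mx_{Q,n}f:=\sup_{R\in\D(Q)}a_n(R)\ind_R.
$$
Thus $\Mx_Q:=\Mx_{Q,0}$ is the localized cancellative dyadic maximal operator, while $\Mx_{Q,n}$ retains the cancellation occurring at least $n$ generations below each cube. For a Haar shift of complexity $(t,s)$, the bound in \cite[Section 2.2]{CLR26} has coefficients $\per_Q^r(\Mx_Qf)$, where $r$ is exponentially small and the constant is exponentially large in $s+t$. The authors point out that this growth cannot be summed in the dyadic representation theorem, and ask whether it can be substantially reduced. Our first result answers that question. Below, $\Sh^*_{Q_0}$ is the maximal truncation of $\Sh$ localized to $Q_0$, and shifts are normalized as in the representation theorem; see Section \ref{sec:shifts}.

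\begin{ltheorem}\label{th:A}
Let $r=2^{-d-3}$ and $\kappa(s,t):=\sqrt{1+s+t}+\min\{s,t\}$. Let $\Sh$ be a normalized Haar shift of complexity $(t,s)$, let $Q_0\in\D$ and $f\in L^1(Q_0)$. There are $\frac12$-sparse families $\Ss,\Ss'\subseteq\D(Q_0)$ such that, almost everywhere,
\begin{align}
\Sh^*_{Q_0}f&\lesssim_d\sqrt{1+s}\,\sum_{Q\in\Ss}\per_Q^{2^{-dt}r}(\Mx_Qf)\ind_Q,\label{eq:A1}\tag{A1}\\
\Sh^*_{Q_0}f&\lesssim_d\kappa(s,t)\sum_{Q\in\Ss'}\per_Q^{r}(\Mx_{Q,t}f)\ind_Q.\label{eq:A2}\tag{A2}
\end{align}
For every $(t,s)$ both constants are optimal up to a dimensional factor. If $t\geq1$ and $2^{-dt}r$ is replaced by $2^{-dt}$, then \eqref{eq:A1} fails for every constant.
\end{ltheorem}

Estimate \eqref{eq:A1} has the same form as the one in \cite{CLR26}, with a larger value of the percentile parameter and a much smaller constant. In \eqref{eq:A2} the percentile does not depend on the complexity at all, and the resulting $H^1\to L^1$ bound grows polynomially (Remark \ref{rem:shifts}). Since $\per_Q^r(\Mx_{Q,t}f)\leq r^{-1}\avg{|f|}_Q$, we also obtain \eqref{eq:size} with the constant $\kappa(s,t)$, and this is again optimal. The earlier weak-type and sparse bounds known to us are linear in $\max\{s,t\}$ \cite{HLM12,CR16,Li26}. So for cancellative shifts even \eqref{eq:size} improves when $s$ and $t$ are not comparable. Square-root growth has appeared before in unweighted $L^p$-estimates for modified shifts \cite{GH18,AMV22}.

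\medskip

In the Euclidean setting the role of $\Mx_Q$ is played by a grand maximal function. Given an integer $m\geq0$ and a modulus of continuity $\sigma$, let $\Mx^{m,\sigma}_Qf(x)$ be the supremum of $|R|^{-1}|\int f\varphi|$ over open cubes $R$ with $x\in R\subseteq Q$ and normalized $C^{m,\sigma}$ bumps $\varphi$ on $R$. When $\sigma(u)=u^{\tau-m}$ with $m<\tau\leq m+1$ we write $\Mx_Q^\tau$. The bound in \cite[Section 3]{CLR26} has coefficients $\per_Q^r(\Mx^\tau_{3Q}f)$ with $r=2^{-d-4}$. It assumes that the kernel is $\tau$-smooth in $y$ and satisfies an additional mixed H\"older condition in $(x,y)$. Di Plinio \cite{DP26} treated standard H\"older kernels by means of wavelet representations, for small $r$ and for $\tau$ strictly below the H\"older exponent. He also showed that constants can be subtracted from $f$ in the coefficients exactly when $T1\in L^\infty$. For Dini kernels, Lerner \cite{Le26} extended a result of Benea and Bernicot \cite{BB18} by replacing the averages in \eqref{eq:size} with mean oscillations when $T1=0$; these do not detect cancellation at small scales.

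Our second result concerns what we call $(m,\omega)$-Calder\'on--Zygmund operators. Their kernels are $C^{m,\omega}$ in $y$, and satisfy only H\"ormander's integral condition in $x$. We assume that
\begin{equation}\label{eq:tom}\tag{Mod}
\tom(u):=\int_0^1\omega(uv)\,v^{m-1}\dd v
\end{equation}
is finite. For $m=0$ this is the Dini condition. If $m\geq1$, or if $\omega$ is a power, then $\tom\eqsim\omega$. We write $T^*$ for the nontangential maximal operator of the smooth truncations of $T$. Precise definitions are in Section \ref{sec:cz}.

\begin{ltheorem}\label{th:B}
Let $T$ be an $(m,\omega)$-Calder\'on--Zygmund operator and let $r,\eta>0$ with $r+\eta<1$. For every bounded $f$ supported on a cube $Q_0$ there is an $\eta$-sparse family $\Ss\subseteq\D(Q_0)$ such that
$$
|Tf|+T^*f\lesssim_{T,r,\eta}\sum_{Q\in\Ss}\per_Q^r\big(\Mx_{3Q}^{m,\tom}f\big)\ind_Q\qquad\text{a.e. on }Q_0.
$$
If $T1\in L^\infty$, the same holds with the coefficients $\inf_{c\in\C}\per_Q^r\big(\Mx^{m,\tom}_{3Q}(f-c)\big)$.
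\end{ltheorem}

For H\"older kernels, Theorem \ref{th:B} removes the mixed condition of \cite{CLR26} without the loss of smoothness in \cite{DP26}, and it allows the median or any other percentile. For kernels that are Dini in both variables it strengthens both \eqref{eq:size} and Lerner's bound. One might expect test functions with the modulus $\omega$ of the kernel to be enough. In general they are not: Proposition \ref{prop:modulus} shows that $\tom$ is optimal when $m=0$, even for convolution operators on the line. We do not treat derivatives of $Tf$ or polynomials of higher degree, for which we refer to \cite{DP26}.

The proofs in \cite{CLR26} and \cite{Le26} verify the hypotheses of the principle in \cite{LLO22} by bounding a sharp maximal truncation pointwise. This is the step that uses the mixed condition in \cite{CLR26}. We instead apply the smooth Calder\'on--Zygmund decomposition to the maximal truncation itself. Regularity in $x$ is then needed only for bounded functions. Regularity in $y$ is used on each bad function at all distances simultaneously, and this produces $\tom$.

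\medskip

The local estimate behind Theorem \ref{th:B} has exponential decay, which gives our last result. Here $\Mx^{m,\tom}:=\Mx^{m,\tom}_{\R^d}$ and $[w]_{A_\infty}$ is the Fujii--Wilson characteristic.

\begin{ltheorem}\label{th:C}
Let $T$ be an $(m,\omega)$-Calder\'on--Zygmund operator, $0<p<\infty$ and $w\in A_\infty$. For all $f\in L^\infty_c(\R^d)$,
$$
\big\||Tf|+T^*f\big\|_{L^p(w)}\lesssim_{T,p}[w]_{A_\infty}\,\big\|\Mx^{m,\tom}f\big\|_{L^p(w)}.
$$
The linear dependence on $[w]_{A_\infty}$ is optimal for every $p$.
\end{ltheorem}

The norm $\|\Mx^\tau f\|_{L^p(w)}$ is equivalent to that of $H^p(w)$ if $w\in A_{p(1+\tau/d)}$ and $p(1+\tau/d)>1$ \cite[Section 4.1]{CLR26}. With this norm on the right, the constant in \cite[Section 4.2]{CLR26} is $[w]_{A_q}^{1/p}[w]_{A_\infty}^{(1-1/p)_+}$. Theorem \ref{th:C} removes the $A_q$ characteristic, and for $p<1$ it lowers the exponent from $1/p$ to $1$. Linear bounds in $[w]_{A_\infty}$ do appear in \cite{CLR26,DP26}, but with the larger function $\sup_Q\per^r_Q(\Mx^\tau_{3Q}f)\ind_Q$ in place of $\Mx^\tau f$.

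We prove Theorem \ref{th:A} in Section \ref{sec:shifts} and Theorem \ref{th:B} in Section \ref{sec:cz}. Each of these sections ends with the examples showing optimality. Section \ref{sec:weights} contains the proof of Theorem \ref{th:C}.

\section{Haar shifts - dependence on the complexity}\label{sec:shifts}

Cubes are half-open unless stated otherwise. For any cube $Q$, the family $\D(Q)$ is obtained by repeated bisection, and $R^{(j)}$ denotes the $j$-th ancestor of $R$. Both of our sparse bounds use the following standard iteration, cf.\ \cite{La17,Le16}.

\begin{lemma}\label{lem:iteration}
Let $0<\eta<1$. Suppose that for each $Q\in\D(Q_0)$ we have a function $G_Q\geq0$ vanishing outside $Q$, a number $\mu_Q\geq0$ and a disjoint family $\mathcal L(Q)\subseteq\D(Q)$ such that
$$
\sum_{L\in\mathcal L(Q)}|L|\leq(1-\eta)|Q|,\qquad G_Q\leq\mu_Q\ind_Q+\sum_{L\in\mathcal L(Q)}G_L\quad\text{a.e.}
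$$
Then $G_{Q_0}\leq\sum_{Q\in\Ss}\mu_Q\ind_Q$ a.e.\ for some $\eta$-sparse $\Ss\subseteq\D(Q_0)$ containing $Q_0$.
\end{lemma}

\begin{proof}
Let $\Ss_0=\{Q_0\}$, $\Ss_{k+1}=\bigcup_{Q\in\Ss_k}\mathcal L(Q)$ and $\Ss=\bigcup_k\Ss_k$. The sets $Q\setminus\bigcup\mathcal L(Q)$ show that $\Ss$ is $\eta$-sparse. Iterating $k$ times gives the claimed inequality a.e.\ outside $\bigcup\Ss_k$, a set of measure at most $(1-\eta)^k|Q_0|$.
\end{proof}

\subsection{Domination by percentiles}
For $I\in\D$ let $h_I$ be a Haar function: it has mean zero, is constant on the children of $I$, and $|h_I|=|I|^{-1/2}\ind_I$. A \emph{normalized Haar shift} of complexity $(t,s)$ is an operator $\Sh=\sum_{R\in\D}A_R$ with
$$
A_Rf=\sum_{I\in\D_t(R)}\sum_{J\in\D_s(R)}\alpha^R_{IJ}\avg{f,h_I}h_J,\qquad|\alpha^R_{IJ}|\leq\frac{|I|^{1/2}|J|^{1/2}}{|R|}.
$$
This is the normalization of \cite{Hy12}. Every shift with bounded coefficients, as considered in \cite{CLR26}, is a multiple of a normalized one. Allowing $2^d-1$ Haar functions per cube changes only dimensional constants. We set
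$$
\Sh^*_Qf:=\sup_{0\leq k\leq l}\Big|\sum_{j=k}^l\sum_{R\in\D_j(Q)}A_Rf\Big|.
$$
Let $\diff_If:=\sum_{I'\in\D_1(I)}\avg{f}_{I'}\ind_{I'}-\avg{f}_I\ind_I$. Since $|\avg{f,h_I}|\leq|I|^{-1/2}\|\diff_If\|_1$, we have
\begin{equation}\label{eq:beta}
|A_Rf|\leq\beta_R\ind_R,\qquad\beta_R:=\frac1{|R|}\sum_{I\in\D_t(R)}\|\diff_If\|_1.
\end{equation}
The numbers $a_n(R)$ are nondecreasing in $n$, and $a_{n+j}(R)$ is the mean of $a_n$ over $\D_j(R)$. Moreover,
\begin{equation}\label{eq:diff}
\sum_{I\in\D_j(R)}\|\diff_If\|_1\leq2\,a_{j+1}(R)|R|.
\end{equation}

The two estimates of Theorem \ref{th:A} are the cases $n=0$ and $n=t$ of one local inequality. As in \cite{BG70,CLR26}, we stop before the averages become large. The gain comes from also stopping a square function of the $\beta_R$, which controls the $s+1$ terms that are unresolved on a stopping cube.

\begin{proposition}\label{prop:shift}
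Let $r=2^{-d-3}$, $0\leq n\leq t$, $Q\in\D$, $f\in L^1(Q)$ and
$$
\mu:=\per_Q^{2^{-d(t-n)}r}(\Mx_{Q,n}f).
$$
Then $\beta_Q\leq2\mu$, and there is a disjoint family $\mathcal L\subseteq\D(Q)$ with $\sum_{L\in\mathcal L}|L|\leq\frac12|Q|$ such that
$$
\Sh^*_Qf\leq C\kappa(s,n)\,\mu\ind_Q+\sum_{L\in\mathcal L}\Sh^*_Lf,
$$
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
\emph{Step 1: a tree of good cubes.} Since $\Mx_{Q,n}f\geq a_n(Q)$ on $Q$, we have $a_n(Q)\leq\mu$. Let $\mathcal P$ consist of the maximal $P\in\D(Q)$ having a child $P'$ with $a_n(P')>\mu$. Then
\begin{equation}\label{eq:P}
\sum_{P\in\mathcal P}|P|\leq2^d|\{\Mx_{Q,n}f>\mu\}|\leq2^{-d(t-n)}\frac{|Q|}8,
\end{equation}
and
\begin{equation}\label{eq:good}
a_n(I)\leq\mu\quad\text{if $I\in\D(Q)$ is not strictly contained in any $P\in\mathcal P$.}
\end{equation}
The set $E_0:=\bigcup_{P\in\mathcal P}P^{(t-n)}$ has measure at most $|Q|/8$ and is contained in $Q$. Let
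$$
\mathcal T:=\{R\in\D(Q):R\not\subseteq E_0\},
$$
so that $Q\in\mathcal T$. If $R\in\mathcal T$, then no cube of $\D_{t-n}(R)$ is contained in a member of $\mathcal P$. Hence \eqref{eq:good} applies to all cubes of $\D_{t-n+1}(R)$, so $a_{t+1}(R)\leq\mu$. By \eqref{eq:diff},
\begin{equation}\label{eq:betasup}
\beta_R\leq2\mu,\qquad R\in\mathcal T.
\end{equation}

\emph{Step 2: packing estimates.} Write $\beta_R=\beta'_R+\beta''_R$, where $\beta''_R$ collects the terms in \eqref{eq:beta} for which $I$ is contained in some $P\in\mathcal P$. We claim that
\begin{equation}\label{eq:packing}
\sum_{R\in\mathcal T}(\beta_R')^2|R|\leq\mu^2|Q|,\qquad\sum_{R\in\mathcal T}\beta''_R|R|\leq n\mu|Q|.
\end{equation}
Let $g$ equal $\avg{f}_P$ on each $P\in\mathcal P$, and $f$ on the rest of $Q$. By \eqref{eq:good} and Lebesgue differentiation, $|g|\leq\mu$ a.e. If $I$ is not contained in any $P$, then $\diff_If=\diff_Ig$. Thus Cauchy--Schwarz gives $(\beta'_R)^2|R|\leq\sum_{I\in\D_t(R)}\|\diff_Ig\|_2^2$, and the first inequality follows by orthogonality.

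For the second, let $R\in\mathcal T$ and $I\in\D_t(R)\cap\D_j(P)$ with $P\in\mathcal P$. Then $j<n$, since otherwise $I^{(n)}$ would be a cube of $\D_{t-n}(R)$ contained in $P$. As $I$ determines $R$, we get from \eqref{eq:diff} and \eqref{eq:good} that
$$
\sum_{R\in\mathcal T}\beta''_R|R|\leq\sum_{P\in\mathcal P}\sum_{0\leq j<n}\sum_{I\in\D_j(P)}\|\diff_If\|_1\leq2n\mu\sum_{P\in\mathcal P}|P|,
$$
and \eqref{eq:P} proves the claim.

The sums $X_k:=\sum_{j\leq k}\sum_{R\in\mathcal T\cap\D_j(Q)}A_Rf$ form a martingale for the filtration generated by the partitions $\D_{k+s+1}(Q)$, and the functions $A_Rf$ are pairwise orthogonal. By \eqref{eq:betasup} we have $\beta_R^2\leq2(\beta'_R)^2+4\mu\beta''_R$ on $\mathcal T$. Doob's inequality and \eqref{eq:packing} therefore show that $X^*:=\sup_k|X_k|$ satisfies
\begin{equation}\label{eq:doob}
\|X^*\|_2^2\leq4\sum_{R\in\mathcal T}\beta_R^2|R|\leq16(1+n)\mu^2|Q|.
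\end{equation}

\emph{Step 3: the stopping cubes.} Define
$$
E:=E_0\cup\big\{X^*>12\sqrt{1+n}\,\mu\big\}\cup\Big\{\sum_{R\in\mathcal T}(\beta'_R)^2\ind_R>8\mu^2\Big\}\cup\Big\{\sum_{R\in\mathcal T}\beta''_R\ind_R>8n\mu\Big\}.
$$
Each of the four sets is a union of dyadic cubes and, by \eqref{eq:packing} and \eqref{eq:doob}, has measure at most $|Q|/8$. Let $\mathcal L$ be the family of maximal dyadic cubes contained in $E$. If $x\in Q\setminus E$, every cube of $\D(Q)$ containing $x$ lies in $\mathcal T$, so $\Sh^*_Qf(x)\leq2X^*(x)\leq24\sqrt{1+n}\,\mu$.

Now let $x\in L\in\mathcal L$ and choose $y\in L^{(1)}\setminus E$. The cubes $R\subseteq L$ contribute at most $\Sh^*_Lf(x)$ to $\Sh_Q^*f(x)$. The other cubes of $\D(Q)$ containing $x$ are the ancestors $L^{(j)}\subseteq Q$, $j\geq1$. They contain $y$, and hence belong to $\mathcal T$. For $j\geq s+2$ the function $A_{L^{(j)}}f$ is constant on $L^{(1)}$, so these cubes contribute at most $2X^*(y)\leq24\sqrt{1+n}\,\mu$. At most $s+1$ cubes remain. By \eqref{eq:beta}, Cauchy--Schwarz, \eqref{eq:betasup} and the fact that $y\notin E$, they contribute at most
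$$
\sum_{j\leq s+1}\beta'_{L^{(j)}}+\sum_{j\leq s+1}\beta''_{L^{(j)}}\leq\sqrt{8(s+1)}\,\mu+\min\{2(s+1),8n\}\,\mu.
$$
All of these bounds are at most a constant multiple of $\kappa(s,n)\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Apply Lemma \ref{lem:iteration} to $G_Q=\Sh^*_Qf$. Proposition \ref{prop:shift} with $n=0$ gives \eqref{eq:A1}, and with $n=t$ it gives \eqref{eq:A2}. The optimality statements follow from Proposition \ref{prop:sharp} below and the inequality $\per_Q^r(\Mx_{Q,t}f)\leq\per^r_Q(\Mx_Q|f|)\leq r^{-1}\avg{|f|}_Q$.
\end{proof}

\begin{remark}\label{rem:shifts}~
\begin{enumerate}[(i)]
\item For compactly supported $f\in L^1(\R^d)$, both bounds hold on $\R^d$ for the full maximal truncation, with sparse subfamilies of $\D$. Indeed, in each orthant $f$ is supported on one dyadic cube $Q_0$. We add its ancestors $R$ to the sparse family, using the sets $Q_0^{(j)}\setminus Q_0^{(j-1)}$, and estimate $A_Rf$ by the first assertion of Proposition \ref{prop:shift}. We claim optimality only for the localized statement.
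\item Since $\Sh^*_Q(f-c)=\Sh^*_Qf$, in Theorem \ref{th:A} one may replace $f$ by $f-c_Q$ in the coefficient of $Q$, for any prescribed constants $c_Q$.
\item We have $\|\Mx_{Q,t}f\|_1\leq(1+t)\|\Mx_Qf\|_1$. To see this, let $\mathcal B_\lambda$ consist of the maximal $B\in\D(Q)$ with $|\avg{f}_B|>\lambda$. The layer cake formula for $a_t(R)$ gives
$$
\Mx_{Q,t}f\leq\int_0^\infty\sum_{B\in\mathcal B_\lambda}\sum_{j=0}^t2^{-dj}\ind_{B^{(j)}}\dd\lambda,
$$
and it remains to integrate. Moreover, the cubes with $\per^r_Q(F)>\lambda$ cover a set of measure at most $r^{-1}|\{F>\lambda\}|$, so $\sum_{Q\in\Ss'}\per_Q^r(F)|Q|\leq\frac2r\|F\|_1$. Hence the right-hand side of \eqref{eq:A2} has $L^1$-norm $\lesssim_d(1+t)\kappa(s,t)\|\Mx_{Q_0}f\|_1$.
\end{enumerate}
\end{remark}

\subsection{Failure of smaller constants and larger percentile parameters}
In this subsection $Q_0=[0,1)^d$.

\begin{proposition}\label{prop:sharp}
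Fix $(t,s)$ and $\eta,\rho\in(0,1)$. Suppose that for each normalized shift of complexity $(t,s)$ with $A_R=0$ for $R\not\subseteq Q_0$, and each bounded $f$, there is an $\eta$-sparse $\Ss\subseteq\D(Q_0)$ with
$$
|\Sh f|\leq C_*\sum_{Q\in\Ss}c_Q\ind_Q\quad\text{a.e.}
$$
\begin{enumerate}[(i)]
\item If $c_Q=\per_Q^\rho(\Mx_Qf)$, then $C_*\gtrsim\eta\sqrt{1+s}$ and $\rho<2^{-dt}$.
\item If $c_Q=\avg{|f|}_Q$, then $C_*\gtrsim\eta\,\kappa(s,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi_k(x):=(-1)^{\lfloor2^{k+1}x_1\rfloor}$, $k\geq0$, be the Rademacher functions of $x_1$ on $Q_0$, and let $\cexp_j$ be the conditional expectation onto $\D_j(Q_0)$. For a finite set $\Gamma$ of nonnegative integers,
$$
\Sh_\Gamma f:=\sum_{j\in\Gamma}\xi_{j+s}\,\cexp_j[\xi_{j+t}f]
$$
is a normalized shift of complexity $(t,s)$, with $h_I=|I|^{-1/2}\xi_k\ind_I$ for $I\in\D_k(Q_0)$. Taking $\Gamma=\{0\}$ and $f=\xi_t$ and integrating, we get $C_*\geq\eta$ in both cases.

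The other lower bounds use the following observation. Let $N\geq1$ and $Z:=\{\xi_{N-1}=1\}$. Suppose that $f=0$ on $Z$, and that $c_Q\leq1$ for the cubes of generation less than $N$. Let $G\subseteq Z$ be defined by prescribing the values of finitely many $\xi_k$ with $k\geq N-1$. A cube of generation at least $N$ that meets $G$ lies in $Z$, so its coefficient vanishes. The other cubes satisfy $|G\cap Q|=|G||Q|$. Therefore
\begin{equation}\label{eq:test}
\avg{|\Sh_\Gamma f|}_G\leq C_*\sum_{Q\in\Ss}|Q|\leq\frac{C_*}\eta.
\end{equation}

Let $s\geq1$. Take $N=s$, $\Gamma=\{0,\dots,s-1\}$ and
$$
Y:=\sum_{j\in\Gamma}\xi_{j+t},\qquad f:=\ind_{Q_0\setminus Z}\sgn Y,\qquad G:=\{\xi_{s-1}=\dots=\xi_{2s-1}=1\}.
$$
Then $c_Q\leq1$ in both cases. On $G$, the function $\Sh_\Gamma f$ agrees with $\sum_{j\in\Gamma}\cexp_j[\xi_{j+t}f]$, which is constant on the cubes of $\D_{s-1}(Q_0)$. By symmetry and Khintchine's inequality,
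$$
\avg{\Sh_\Gamma f}_G=\int_{Q_0}Yf=\frac12\int_{Q_0}|Y|\gtrsim\sqrt s.
$$
So \eqref{eq:test} gives $C_*\gtrsim\eta\sqrt s$.

Next let $t\geq1$ and consider case (ii). Take $N=t$ and $f:=(1-\xi_{t-1})\prod_{k=t}^{2t-1}(1+\xi_k)$. For $0\leq j<t$ we have $\cexp_j|f|=\cexp_j[\xi_{j+t}f]=1$. Hence $\Sh_\Gamma f=\sum_{j\in\Gamma}\xi_{j+s}$ whenever $\Gamma\subseteq\{0,\dots,t-1\}$. The choice $\Gamma=\{0,\dots,t-1\}$, $G=Z$ in \eqref{eq:test} gives $C_*\gtrsim\eta\sqrt t$ as above. The choice
$$
\Gamma=\{j:t-\min\{s,t\}\leq j<t\},\qquad G=Z\cap\{\xi_{j+s}=1\text{ for all }j\in\Gamma\}
$$
is admissible because $j+s\geq t$ on $\Gamma$, and gives $C_*\geq\eta\min\{s,t\}$. This proves (ii).

Finally, consider case (i) with $t\geq1$. Take $\Gamma=\{0\}$ and $f=\xi_t\ind_I$ with $I\in\D_t(Q_0)$. Then $|\Sh_\Gamma f|=2^{-dt}$ on $Q_0$, while $\Mx_{Q_0}f$ is supported on $I$. If $\rho\geq2^{-dt}$, then $c_{Q_0}=0$, and the sparse sum vanishes on every child of $Q_0$ that does not contain $I$. This is a contradiction.
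\end{proof}

\section{Calder\'on--Zygmund operators - kernels of low regularity}\label{sec:cz}

From now on $|x|$ is the maximum norm on $\R^d$, so $B(x,\rho):=\{y:|x-y|<\rho\}$ is an open cube. Functions may be complex-valued, and $M$ is the uncentered Hardy--Littlewood maximal operator over cubes.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies $\omega(Au)\leq A\omega(u)$ for $A\geq1$, and $\min\{u,1\}\lesssim\omega(u)$. Fix an integer $m\geq0$ and a modulus $\omega$ for which \eqref{eq:tom} is finite. Then $\tom$ is a modulus and, comparing the sum with the integral,
\begin{equation}\label{eq:modsum}
\omega(u)\leq\sum_{k\geq0}2^{-km}\omega(2^{-k}u)\eqsim\tom(u).
\end{equation}

\begin{definition}
A bounded operator $T$ on $L^2(\R^d)$ is an \emph{$(m,\omega)$-Calder\'on--Zygmund operator} if $Tf(x)=\int K(x,y)f(y)\dd y$ for $f\in L^\infty_c(\R^d)$ and a.e.\ $x\notin\supp f$, where $K$ is measurable, is $C^m$ in $y$ off the diagonal, and satisfies
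\begin{align}
|\partial_y^\alpha K(x,y)|&\leq\frac{C_K}{|x-y|^{d+|\alpha|}},&&|\alpha|\leq m,\label{eq:K1}\\
|\partial_y^\alpha K(x,y)-\partial_y^\alpha K(x,y')|&\leq\frac{C_K}{|x-y|^{d+m}}\,\omega\Big(\frac{|y-y'|}{|x-y|}\Big),&&|\alpha|=m,\label{eq:K2}
\end{align}
whenever $|y-y'|\leq\frac12|x-y|$, together with
\begin{equation}\label{eq:K3}
\sup_{x,x'}\int_{|x-y|\geq2|x-x'|}|K(x,y)-K(x',y)|\dd y\leq C_K.
\end{equation}
\end{definition}

The choice of norm on $\R^d$ affects only $C_K$. The $\tau$-smooth operators of \cite{CLR26} belong to this class with $\omega(u)=u^{\tau-m}$. Implicit constants may depend on $d,m,\omega,C_K$, $\|T\|_{L^2\to L^2}$ and the bump functions fixed below. By \eqref{eq:K3} and classical Calder\'on--Zygmund theory \cite[Chapter I]{St93}, the transpose of $T$ is of weak type $(1,1)$, so that
\begin{equation}\label{eq:Lp}
\|T\|_{L^p\to L^p}\lesssim p,\qquad 2\leq p<\infty.
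\end{equation}
Also by \eqref{eq:K3}, $T1$ is defined modulo constants by $\int T1\cdot\phi=\lim_{N\to\infty}\int T(\ind_{B(0,N)})\phi$ for $\phi\in L^\infty_c(\R^d)$ with mean zero.

\subsection{Test functions and truncations}
For a modulus $\sigma$, a scale $\rho>0$ and an open convex set $U$, put
$$
\|\varphi\|_{\sigma,\rho,U}:=\max_{|\alpha|\leq m}\rho^{|\alpha|}\sup_U|\partial^\alpha\varphi|+\max_{|\alpha|=m}\,\sup_{y\neq y'\in U}\frac{\rho^m|\partial^\alpha\varphi(y)-\partial^\alpha\varphi(y')|}{\sigma(|y-y'|/\rho)},
$$
omitting $U$ if $U=\R^d$. We will use three elementary facts without comment. The norm is submultiplicative up to a constant, by the Leibniz rule. If $\rho'\leq A\rho$, then $\|\varphi\|_{\sigma,\rho',U}\lesssim_A\|\varphi\|_{\sigma,\rho,U}$. Finally, $\|\varphi\|_{\tom,\rho,U}\lesssim\|\varphi\|_{\omega,\rho,U}$ by \eqref{eq:modsum}. For $f\in L^1_{\mathrm{loc}}(\R^d)$ define
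$$
\Mx_Q^{m,\sigma}f(x):=\sup\Big\{\frac1{|R|}\Big|\int f\varphi\Big|:x\in R\subseteq Q,\ \varphi=0\text{ outside }R,\ \|\varphi\|_{\sigma,\ell(R)}\leq1\Big\},
$$
where $R$ runs over open cubes. This function is lower semicontinuous and is bounded by $M(f\ind_Q)$. We abbreviate
$$
\G_Qf:=\Mx^{m,\tom}_{3Q}f.
$$

\begin{lemma}\label{lem:test}
Let $z\in\overline Q$ and let $\varphi$ have compact support in the interior of $3Q$. If $\{z\}\cup\supp\varphi$ has diameter at most $A\rho$, then
$$
\Big|\int f\varphi\Big|\lesssim_A\rho^d\,\|\varphi\|_{\tom,\rho}\,\G_Qf(z).
$$
Moreover, $|f|\lesssim\G_Qf$ a.e.\ on $Q$.
\end{lemma}

\begin{proof}
The compact set $\{z\}\cup\supp\varphi$ lies in an open cube $R\subseteq3Q$ with $\ell(R)\leq2A\rho$, which we use in the definition of $\G_Qf(z)$. The second assertion follows by applying the first to a smooth approximate identity at a Lebesgue point.
\end{proof}

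Fix $\psi\in C_c^\infty(B(0,1))$ with $0\leq\psi\leq1$ and $\psi=1$ on $B(0,\frac12)$. For $0<\eps<\delta$ let $T_{\eps,\delta}$ be the operator with kernel
$$
K_{\eps,\delta}(x,y):=K(x,y)\Big[\psi\Big(\frac{x-y}\delta\Big)-\psi\Big(\frac{x-y}\eps\Big)\Big].
$$
This kernel vanishes unless $\eps/2\leq|x-y|\leq\delta$, and $T_{\eps,\rho}+T_{\rho,\delta}=T_{\eps,\delta}$. The $k$-th derivatives of the bracket are $O(|x-y|^{-k})$. So \eqref{eq:K1} and \eqref{eq:K2} give, for an open cube $U$,
\begin{equation}\label{eq:kernel}
\|K_{\eps,\delta}(x,\cdot)\|_{\omega,\rho,U}\lesssim\rho^{-d}\quad\text{if }\dist(x,U)\geq\rho,\qquad\quad\|K_{\eps,\delta}(x,\cdot)\|_{\omega,\eps}\lesssim\eps^{-d},
\end{equation}
uniformly in $x,\eps,\delta$. The maximal truncations are
\begin{align*}
T^*f(x)&:=\sup\big\{|T_{\eps,\delta}f(x')|:|x-x'|<\eps<\delta\big\},&&x\in\R^d,\\
T_Q^*f(x)&:=\sup\big\{|T_{\eps,\delta}f(x')|:|x-x'|<\eps<\delta\leq\tfrac14\ell(Q)\big\},&&x\in Q.
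\end{align*}
Both are lower semicontinuous, and the kernels occurring in $T^*_Q$ are supported in $2\overline Q$. The next lemma is a version of Cotlar's inequality.

\begin{lemma}\label{lem:cotlar}
For $g\in L^\infty_c(\R^d)$ we have
$$
T^*g\lesssim M(Tg)+\|g\|_\infty,\qquad|Tg|\lesssim T^*g+|g|\quad\text{a.e.}
$$
If $T1\in L^\infty$, then $T^*1\lesssim1+\|T1\|_\infty$.
\end{lemma}

\begin{proof}
Let $T_\eps g:=\lim_{\delta\to\infty}T_{\eps,\delta}g$, $B:=B(x,\eps)$, $g_1:=g\ind_{3B}$ and $g_2:=g-g_1$. On $B$ we have $|T_\eps g_1|\lesssim\avg{|g|}_{3B}$ by \eqref{eq:K1}, and $Tg_2=T_\eps g_2$ a.e. Using the $L^2$-boundedness of $T$ for $g_1$, we obtain
\begin{equation}\label{eq:cotlar}
\avg{|Tg-T_\eps g|}_B\lesssim\avg{|g|^2}_{3B}^{1/2}.
\end{equation}
Since $|T_\eps g|\leq T^*g(x)$ on $B$, letting $\eps\to0$ gives the second assertion.

By \eqref{eq:K3}, $|T_\eps g_2(z)-T_\eps g_2(x)|\lesssim\|g\|_\infty$ for $z\in B$. With \eqref{eq:cotlar} and the bound for $T_\eps g_1$ this yields $|T_\eps g(x)-\avg{Tg}_B|\lesssim\|g\|_\infty$. Hence, for all $x$ and $\eps<\delta$,
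$$
\big|T_{\eps,\delta}g(x)-\avg{Tg}_{B(x,\eps)}+\avg{Tg}_{B(x,\delta)}\big|\lesssim\|g\|_\infty.
$$
This implies the first assertion. For the last one take $g=\ind_{B(0,N)}$ and let $N\to\infty$.
\end{proof}

\subsection{The local estimate}
The following proposition is the main step towards Theorems \ref{th:B} and \ref{th:C}. The decomposition in its proof is the classical one from Hardy space theory \cite[Chapter III]{St93}, also used in \cite{CLR26}. The duality argument for the Marcinkiewicz function comes from \cite{FS71}.

\begin{proposition}\label{prop:key}
There are $C,c>0$ such that for all cubes $Q$, $f\in L^1_{\mathrm{loc}}(\R^d)$, $\mu\geq0$ and $\lambda>0$,
$$
\big|\{x\in Q:T^*_Qf(x)>\lambda\mu,\ \G_Qf(x)\leq\mu\}\big|\leq Ce^{-c\lambda}|Q|.
$$
\end{proposition}

\begin{proof}
The set $F:=\{x\in\overline Q:\G_Qf(x)\leq\mu\}$ is compact, and we may assume that it is nonempty. It suffices to prove
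\begin{equation}\label{eq:moments}
\|T^*_Qf\|_{L^p(F\cap Q)}\lesssim p\,\mu\,|Q|^{1/p},\qquad2\leq p<\infty,
\end{equation}
since Chebyshev's inequality with $p$ a small multiple of $\lambda$ then gives the result.

\emph{Step 1: the decomposition.} Subdividing a Whitney decomposition, we partition $\R^d\setminus F$ into cubes $W_j$ with centers $x_j$ and side lengths $\ell_j$ such that
$$
20\ell_j\leq\dist(x_j,F)\lesssim\ell_j.
$$
Let $\zeta_j\geq0$ be an associated smooth partition of unity on $\R^d\setminus F$. Thus $\zeta_j$ has compact support in $U_j:=B(x_j,\ell_j)$, $|\partial^\alpha\zeta_j|\lesssim_\alpha\ell_j^{-|\alpha|}$ and $\int\zeta_j\eqsim|W_j|$. We keep only the indices for which $U_j$ meets $2\overline Q$. For these, $20\ell_j\leq\ell_j+\frac32\ell(Q)$, so $\overline{U_j}$ lies in the interior of $3Q$. Set
$$
c_j:=\frac{\int f\zeta_j}{\int\zeta_j},\qquad b_j:=(f-c_j)\zeta_j,\qquad g:=f\ind_F+\sum_jc_j\zeta_j.
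$$
Then $\int b_j=0$ and $f=g+\sum_jb_j$ on $2\overline Q$, with convergence in $L^1$. Apply Lemma \ref{lem:test} to $\zeta_j$ and to $\zeta_j\varphi$, with $z$ a point of $F$ nearest to $x_j$. We get $|c_j|\lesssim\mu$ and
\begin{equation}\label{eq:bj}
\Big|\int b_j\varphi\Big|\lesssim\mu\,|W_j|\,\|\varphi\|_{\tom,\ell_j,U_j}.
\end{equation}
Since also $|f|\lesssim\mu$ a.e.\ on $F$, we have $|g|\lesssim\mu\ind_{3Q}$ a.e. By Lemma \ref{lem:cotlar} and \eqref{eq:Lp},
\begin{equation}\label{eq:goodpart}
\|T^*g\|_{L^p(Q)}\lesssim\|Tg\|_p+\mu|Q|^{1/p}\lesssim p\,\mu\,|Q|^{1/p}.
\end{equation}

\emph{Step 2: testing $b_j$ at all scales at once.} For $k\geq0$ let
$$
B_{j,k}:=\sup\Big\{\frac1{|W_j|}\Big|\int b_j\varphi\Big|:\|\varphi\|_{\omega,2^k\ell_j,U_j}\leq1\Big\}.
$$
We claim that
\begin{equation}\label{eq:sumB}
\sum_{k\geq0}B_{j,k}\lesssim\mu.
\end{equation}
For $0\leq k\leq N$ take any $\varphi_k$ admissible in $B_{j,k}$, multiplied by a unimodular constant so that $\int b_j\varphi_k\geq0$. Put $\Phi:=\sum_{k=0}^N(\varphi_k-\varphi_k(x_j))$. For $|\alpha|=m$ and $y,y'\in U_j$, \eqref{eq:modsum} gives
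$$
\ell_j^m|\partial^\alpha\Phi(y)-\partial^\alpha\Phi(y')|\leq\sum_{k\geq0}2^{-km}\omega\Big(\frac{|y-y'|}{2^k\ell_j}\Big)\lesssim\tom\Big(\frac{|y-y'|}{\ell_j}\Big).
$$
For $1\leq|\alpha|\leq m$ we have $\ell_j^{|\alpha|}|\partial^\alpha\Phi|\leq\sum_k2^{-k|\alpha|}\leq2$. As $\Phi(x_j)=0$, these bounds also give $|\Phi|\lesssim1$ on $U_j$. Thus $\|\Phi\|_{\tom,\ell_j,U_j}\lesssim1$, uniformly in $N$. Since $b_j$ has mean zero, \eqref{eq:bj} shows that $\sum_k\int b_j\varphi_k=\int b_j\Phi\lesssim\mu|W_j|$. This proves \eqref{eq:sumB}.

\emph{Step 3: the bad part.} Let $x\in F$ and $|x-x'|<\eps<\delta$, and suppose that $T_{\eps,\delta}b_j(x')\neq0$. Then some $y\in U_j$ satisfies $|x'-y|\geq\eps/2$, so $|x-y|\leq3|x'-y|$. With $D:=|x-x_j|\geq20\ell_j$ we obtain
$$
\dist(x',U_j)\geq|x'-y|-2\ell_j\geq\frac{D-\ell_j}3-2\ell_j\geq\frac D5.
$$
Choose $k\geq0$ with $2^k\ell_j\leq D/5<2^{k+1}\ell_j$. Then $x\in2^{k+5}W_j$, and \eqref{eq:kernel} with $\rho=2^k\ell_j$ gives $|T_{\eps,\delta}b_j(x')|\lesssim2^{-kd}B_{j,k}$. Consequently,
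$$
T^*_Qf\lesssim T^*g+H\quad\text{on }F\cap Q,\qquad H:=\sum_j\sum_{k\geq0}2^{-kd}B_{j,k}\ind_{2^{k+5}W_j}.
$$
Let $h\geq0$ with $\|h\|_{p'}=1$. The $W_j$ are disjoint subsets of $3Q$, so \eqref{eq:sumB} implies
$$
\int Hh\lesssim\sum_{j,k}B_{j,k}|W_j|\inf_{W_j}Mh\lesssim\mu\int_{3Q}Mh\lesssim p\,\mu\,|Q|^{1/p},
$$
because $\|M\|_{L^{p'}\to L^{p'}}\lesssim p$. Together with \eqref{eq:goodpart}, this proves \eqref{eq:moments}.
\end{proof}

To pass from a cube to its stopping cubes we need one more inequality.

\begin{lemma}\label{lem:split}
Let $L\in\D(Q)$, $L\neq Q$. For all $x\in L$ and $y,z\in L^{(1)}$,
$$
T^*_Qf(x)\leq T^*_Lf(x)+T^*_Qf(y)+C\,\G_Qf(z).
$$
\end{lemma}

\begin{proof}
Let $|x-x'|<\eps<\delta\leq\frac14\ell(Q)$ and $\rho:=\max\{\eps,\frac14\ell(L)\}$. Then $|y-x'|<9\rho$ and $|z-x'|<9\rho$. Split $T_{\eps,\delta}f(x')$ into at most three truncations by cutting the interval $[\eps,\delta]$ at $\rho$ and $9\rho$. The part below $\rho$ is present only if $\rho=\frac14\ell(L)$, and is bounded by $T^*_Lf(x)$. The part above $9\rho$ is bounded by $T^*_Qf(y)$. The kernel of the middle part is supported in $2\overline Q\cap\overline{B(x',9\rho)}$. By \eqref{eq:kernel} and Lemma \ref{lem:test}, this part is at most $C\G_Qf(z)$.
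\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We prove both assertions together. For the first one, set $c_Q:=0$ for all $Q$. For the second, fix a smooth $\theta$ with integral $1$ and support in $\{\frac12<|y|<1\}$. With $x_Q$ the center of $Q$, set
$$
c_Q:=\int f\theta_Q,\qquad\theta_Q(y):=\frac1{|Q|}\,\theta\Big(\frac{y-x_Q}{\ell(Q)}\Big).
$$
In either case $c_{Q_0}=0$. For $Q\in\D(Q_0)$ define
$$
f_Q:=f-c_Q,\qquad\mu_Q:=\per^r_Q(\G_Qf_Q),\qquad G_Q:=\big(T^*_Qf_Q+|f_Q|\big)\ind_Q.
$$
Choose $\lambda$ so that $Ce^{-c\lambda}\leq1-r-\eta$ in Proposition \ref{prop:key}. The set
$$
E:=\{x\in Q:T^*_Qf_Q(x)>\lambda\mu_Q\}\cup\{x\in Q:\G_Qf_Q(x)>\mu_Q\}
$$
is relatively open in $Q$ and has measure at most $(1-\eta)|Q|$. It is therefore the union of the family $\mathcal L(Q)$ of maximal cubes of $\D(Q)$ contained in it, and $Q\notin\mathcal L(Q)$.

By Lemma \ref{lem:test}, $G_Q\lesssim\mu_Q$ a.e.\ on $Q\setminus E$. If $x\in L\in\mathcal L(Q)$, choose $y\in L^{(1)}\setminus E$. Lemma \ref{lem:split} with $z=y$ gives
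$$
G_Q(x)\leq T^*_Lf_Q(x)+|f_Q(x)|+(\lambda+C)\mu_Q.
$$
In the first case $f_Q=f_L$, so the right-hand side is $G_L(x)+(\lambda+C)\mu_Q$. In the second case, replacing $f_Q$ by $f_L$ costs at most $(1+\|T^*1\|_\infty)|c_L-c_Q|$. Here $T^*1$ is bounded by Lemma \ref{lem:cotlar}, and Lemma \ref{lem:test} shows that
$$
|c_L-c_Q|=\Big|\int f_Q\theta_L\Big|\lesssim\G_Qf_Q(y)\leq\mu_Q.
$$
In both cases $G_Q\leq C'\mu_Q\ind_Q+\sum_{L\in\mathcal L(Q)}G_L$ a.e. By Lemma \ref{lem:iteration} there is an $\eta$-sparse family $\Ss\ni Q_0$ with
$$
T^*_{Q_0}f+|f|\lesssim\sum_{Q\in\Ss}\mu_Q\ind_Q\qquad\text{a.e. on }Q_0.
$$

It remains to consider the large scales. Let $\chi$ be a smooth cutoff at scale $\ell(Q_0)$, equal to $1$ on $Q_0$ and supported in $2Q_0$. If $\eps\geq\frac14\ell(Q_0)$, apply Lemma \ref{lem:test} and \eqref{eq:kernel} to $\varphi=K_{\eps,\delta}(x',\cdot)\chi$. For every $x'$ we get
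$$
|T_{\eps,\delta}f(x')|\lesssim\inf_{Q_0}\G_{Q_0}f\leq\mu_{Q_0}.
$$
Hence $T^*f\leq T^*_{Q_0}f+C\mu_{Q_0}$ on $Q_0$. Since $|Tf|\lesssim T^*f+|f|$ a.e.\ by Lemma \ref{lem:cotlar}, we have dominated $|Tf|+T^*f$ by $\sum_{Q\in\Ss}\mu_Q\ind_Q$.

This proves the first assertion. For the second, let $c\in\C$. By Lemma \ref{lem:test}, $|c_Q-c|=|\int(f-c)\theta_Q|\lesssim\G_Q(f-c)$ at every point of $Q$. So $\G_Qf_Q\lesssim\G_Q(f-c)$ on $Q$, and $\mu_Q\lesssim\inf_c\per^r_Q(\G_Q(f-c))$.
\end{proof}

\subsection{Failure of domination with smoother test functions}
For $m=0$ the modulus $\tom$ can be much larger than $\omega$. For instance, if $\omega(u)\eqsim\log^{-a}(1/u)$ near $0$ with $a>1$, then $\tom(u)\eqsim\log^{1-a}(1/u)$. We now show that this loss cannot be avoided, even for kernels with the same regularity in both variables.

\begin{proposition}\label{prop:modulus}
Let $d=1$, $m=0$, $r,\eta\in(0,1)$, and let $\omega$ be a Dini modulus. There are convolution operators $T_\nu$, $\nu\in\mathbb N$, which are $(0,\omega)$-Calder\'on--Zygmund operators with uniform constants and have the following property. Suppose that $\sigma$ is a modulus, and that for all $\nu$, all intervals $Q_0$ and all bounded $f$ supported on $Q_0$ there is an $\eta$-sparse $\Ss\subseteq\D(Q_0)$ with
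\begin{equation}\label{eq:sigma}
|T_\nu f|\leq C_*\sum_{Q\in\Ss}\per^r_Q\big(\Mx_{3Q}^{0,\sigma}f\big)\ind_Q\qquad\text{a.e. on }Q_0,
\end{equation}
where $C_*$ is a fixed constant. Then $\tom\lesssim\sigma$ on $[0,1]$.
\end{proposition}

\begin{proof}
Let $T_\nu$ be convolution with $k_\nu(z)e^{2\pi i\nu z}$, where
$$
k_\nu(z):=\frac{\min\{1,(|z|-1)_+\}}{|z|}\,\omega\Big(\frac1{\nu|z|}\Big).
$$
Since $\|k_\nu\|_1\leq2\tom(1)$, these operators are uniformly bounded on $L^2$. By the concavity of $\omega$, we have $k_\nu(z)\lesssim|z|^{-1}$, $|k_\nu'(z)|\lesssim|z|^{-2}$ a.e., and
$$
k_\nu(z)\,|e^{2\pi i\nu v}-1|\lesssim\frac{\min\{1,\nu|v|\}}{|z|}\,\omega\Big(\frac1{\nu|z|}\Big)\leq\frac1{|z|}\,\omega\Big(\frac{|v|}{|z|}\Big).
$$
This gives \eqref{eq:K1} and \eqref{eq:K2} uniformly in $\nu$, and \eqref{eq:K3} follows from the Dini condition.

Fix a power of two $h\leq r/24$, and let $\nu$ be a multiple of $1/h$. Put
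$$
Q_0:=[0,2^N),\qquad E:=Q_0\cap(\Z+[0,h)),\qquad f(y):=\ind_E(y)e^{2\pi i\nu y}.
$$
Then $|T_\nu f|=k_\nu*\ind_E$. The function $k_\nu$ is even and nonincreasing on $[2,\infty)$, and each unit interval in $Q_0$ meets $E$ in measure $h$. Since $\int_3^\infty k_\nu=\tom(1/(3\nu))\geq\frac13\tom(1/\nu)$, for $N$ large we obtain
\begin{equation}\label{eq:lower}
|T_\nu f|\geq h\int_3^{2^{N-1}}k_\nu(z)\dd z\geq\frac h4\,\tom(1/\nu)\qquad\text{on }Q_0.
\end{equation}

We now estimate the coefficients in \eqref{eq:sigma}. If $\dist(x,E)\geq h$, any interval $R\ni x$ meeting $E$ has $|R|\geq h\geq1/\nu$. The set $E$ is a disjoint union of intervals of length $1/\nu$ on which $f$ has mean zero, and those meeting $R$ have total length at most $3|R|$. For an admissible test function $\varphi$ on $R$, it follows that
$$
\frac1{|R|}\Big|\int f\varphi\Big|\leq3\,\sigma\Big(\frac1{\nu|R|}\Big)\leq\frac3h\,\sigma(1/\nu).
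$$
The points with $\dist(x,E)<h$ occupy a proportion at most $24h\leq r$ of any dyadic interval $Q$ with $|Q|\geq\frac18$. So the coefficient of such an interval is at most $\frac3h\sigma(1/\nu)$.

Let $G:=Q_0\cap(\Z+[\frac38,\frac58))$, so that $|G|=\frac14|Q_0|$. If a dyadic interval $Q$ with $|Q|<\frac18$ meets $G$, then $f=0$ on $3Q$ and its coefficient vanishes. Integrating \eqref{eq:sigma} over $G$ and using \eqref{eq:lower}, we find
$$
\frac h{16}\,\tom(1/\nu)|Q_0|\leq\frac{3C_*}h\,\sigma(1/\nu)\sum_{Q\in\Ss}|Q|\leq\frac{3C_*}{h\eta}\,\sigma(1/\nu)|Q_0|.
$$
This holds for all multiples $\nu$ of $1/h$. Since moduli are monotone and doubling, the result follows.
\end{proof}

\begin{remark}
If $a$ is an $H^1$-atom on the unit cube, then $\Mx^{0,\tom}a(x)\lesssim\tom(1/|x|)|x|^{-d}$ for large $|x|$. Thus for $m=0$ our maximal operator maps $H^1$ to $L^1$ when $\int_0^1\omega(u)\log\frac1u\frac{\mathrm du}u<\infty$. For rougher Dini kernels Theorem \ref{th:B} still improves \eqref{eq:size}, but we do not claim that it recovers the classical $H^1\to L^1$ bound.
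\end{remark}

\section{Weighted Hardy space estimates}\label{sec:weights}

Passing from a sparse sum of percentiles to a weighted norm necessarily costs a factor $[w]_{A_q}^{1/p}$ \cite[Section 4.2]{CLR26}. We therefore work directly with Proposition \ref{prop:key}. The method is the good-$\lambda$ argument of \cite{BG70,CF74} with exponential decay, as in \cite{Bu93}, combined with the sharp reverse H\"older inequality, as in \cite{OPR12}. The weighted estimates in \cite{CF74,Bu93,OPR12} have the Hardy--Littlewood maximal function on the right-hand side.

Let $[w]_{A_\infty}:=\sup_Qw(Q)^{-1}\int_QM(w\ind_Q)\geq1$. By \cite[Theorem 2.3]{HP13}, there is a dimensional constant $\tau_d$ such that $\avg{w^q}_Q^{1/q}\leq2\avg{w}_Q$ for all cubes $Q$, where $q=1+(\tau_d[w]_{A_\infty})^{-1}$. By H\"older's inequality, for some $c_d>0$,
\begin{equation}\label{eq:RH}
\frac{w(E)}{w(Q)}\leq2\Big(\frac{|E|}{|Q|}\Big)^{c_d/[w]_{A_\infty}},\qquad E\subseteq Q.
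\end{equation}

\begin{proof}[Proof of Theorem \ref{th:C}]
Fix a cube $Q$ and $\lambda>0$, and let $0<\gamma<1$ be a small number. The relatively open set $\{x\in Q:T^*_Qf(x)>\lambda\}$ is the disjoint union of its maximal subcubes $L\in\D(Q)$. For each of them put
$$
E_L:=\{x\in L:T^*_Qf(x)>3\lambda,\ \G_Qf(x)\leq\gamma\lambda\}.
$$
We claim that $T^*_Lf>\lambda$ on $E_L$. This is clear if $L=Q$. Otherwise there is $y\in L^{(1)}$ with $T^*_Qf(y)\leq\lambda$, and the claim follows from Lemma \ref{lem:split} with $z=x$, provided that $C\gamma\leq1$.

Since $\G_Lf\leq\G_Qf$, Proposition \ref{prop:key} gives $|E_L|\leq Ce^{-c/\gamma}|L|$. Choose $\gamma=c_p/[w]_{A_\infty}$, with $c_p>0$ small and depending only on $p$ and $T$. Then \eqref{eq:RH} yields $w(E_L)\leq\frac123^{-p}w(L)$. Summing over $L$, with all sets taken inside $Q$, we obtain
$$
w(\{T^*_Qf>3\lambda\})\leq\tfrac123^{-p}\,w(\{T^*_Qf>\lambda\})+w(\{\G_Qf>\gamma\lambda\}).
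$$
Multiply by $p3^p\lambda^{p-1}$ and integrate over $0<\lambda<\Lambda$. The integral of the first term on the right is finite because $w(Q)<\infty$, so it can be absorbed. Letting $\Lambda\to\infty$ gives
$$
\int_Q(T^*_Qf)^pw\leq2\Big(\frac3\gamma\Big)^p\int_Q(\G_Qf)^pw\lesssim_p[w]_{A_\infty}^p\int_{\R^d}\big(\Mx^{m,\tom}f\big)^pw.
$$
As $Q$ increases to $\R^d$, $T^*_Qf$ increases to $T^*f$, and monotone convergence proves the estimate for $T^*f$. The estimate for $Tf$ follows, since $|Tf|\lesssim T^*f+\Mx^{m,\tom}f$ a.e.\ by Lemmas \ref{lem:test} and \ref{lem:cotlar}.

For optimality we use the standard power weight example, cf.\ \cite[Section 4.2]{CLR26}. Let $T$ be the Hilbert transform, $f=\ind_{(0,1)}$ and $w(x)=|x|^{\eps-1}$ with $0<\eps<\frac12\min\{p,1\}$. Then $[w]_{A_\infty}\lesssim[w]_{A_1}\eqsim\eps^{-1}$. We have $\Mx^{m,\tom}f\leq Mf\lesssim(1+|x|)^{-1}$, and $|Tf(x)|\gtrsim\log(1/x)$ on $(0,\frac14)$. Therefore
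$$
\big\|\Mx^{m,\tom}f\big\|_{L^p(w)}^p\lesssim_p\eps^{-1},\qquad\|Tf\|^p_{L^p(w)}\gtrsim_p\eps^{-p-1}.
$$
The ratio of the two norms is thus at least a multiple of $\eps^{-1}$, and hence of $[w]_{A_\infty}$.
\end{proof}

\end{document}
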